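\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}

\begin{document}
\title{Vanishing of the modified diagonal cycle by a parity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Qiu and Zhang that the modified diagonal cycle of a complex curve $X$ is zero in the rational Chow group when a finite group of automorphisms has no nonzero invariant in $H^1(X)^{\otimes 3}$. We let the group act on a single factor of $X^3$ and take the even part of one evident relation between divisors. No correspondences, Jacobians or motives are used.
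\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The modified diagonal cycle in the Chow group}
Let $X$ be a connected smooth projective curve over $\BC$ of genus $g\geq 2$. Chow groups $\Ch^i$ are taken modulo rational equivalence and with $\BQ$-coefficients. Put
$$
\xi=\frac{1}{2g-2}K_X\in\Ch^1(X).
$$
On a power of $X$, write $\xi_i$ for the pullback of $\xi$ from the $i$-th factor, and $\delta_{ij}$ for the class of the divisor $\{x_i=x_j\}$. The small diagonal $\Delta\subset X^3$ is the transverse intersection of any two of the three divisors $\{x_i=x_j\}$, so
\begin{equation}\label{eq:basic}
[\Delta]=\delta_{12}\delta_{13}=\delta_{12}\delta_{23}.
\end{equation}
The modified diagonal cycle \cite{GS}, \cite[(1.1)]{Zha10} is the class
\begin{equation}\label{eq:GS}
[\Delta_\xi]=[\Delta]-\delta_{12}\xi_3-\delta_{13}\xi_2-\delta_{23}\xi_1+\xi_1\xi_2+\xi_1\xi_3+\xi_2\xi_3\in\Ch^2(X^3).
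\end{equation}

Gross and Schoen \cite{GS} proved that this class is always homologically trivial, and that it is zero for hyperelliptic curves. By S.~Zhang \cite[Theorem 1.5.5]{Zha10}, it is zero exactly when the Ceresa cycle based at $\xi$ is zero. Ceresa's theorem \cite{C} therefore shows that it is nonzero for a very general curve of genus at least $3$.

\subsection{The vanishing theorem}
Let a finite group $G$ act on $X$. It then acts on $H^1(X)=H^1(X,\BC)$, and diagonally on tensor powers of this space. The purpose of this note is to give a simpler proof of the following result; see \S\ref{ss:proof}.

\begin{thm}[{Qiu--Zhang \cite[Theorem 1.2.1]{QZ1}}]\label{th:van}
Suppose that $(H^1(X)^{\otimes 3})^G=0$. Then $[\Delta_\xi]=0$ in $\Ch^2(X^3)$.
\end{thm}

The hypothesis holds for hyperelliptic curves. It also holds for the Fricke--Macbeath curve \cite{BLLS}, and for the Bring curve and two one-parameter families of non-hyperelliptic curves \cite[\S4]{QZ1}.

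The same computation treats the Faber--Pandharipande cycle
\begin{equation}\label{eq:FP}
z_\xi=\xi_1\xi_2-\xi_1\delta_{12}=\xi_1\xi_2-\xi_2\delta_{12}\in\Ch^2(X^2),
\end{equation}
which is nonzero for the generic curve of genus at least $4$ \cite{GG}.

\begin{thm}[{Qiu--Zhang \cite[Theorem 1.5.1]{QZ1}}]\label{th:FP}
Under the same hypothesis, $z_\xi=0$ in $\Ch^2(X^2)$.
\end{thm}

\subsection{Earlier proofs and the parity argument}
We know of two earlier proofs of Theorem \ref{th:van}.

Qiu and Zhang identify the divisorial correspondences of $X$ with the rational endomorphisms of its Jacobian $J_X$. They use this to show that a certain projector in $\Ch^3(X^3\times X^3)$, formed from the diagonal action of $G$, is zero. That kills an auxiliary cycle, the Chow--K\"unneth modified diagonal, which they then compare with $[\Delta_\xi]$. Their method gives further information on other invariant cycles \cite[Theorem 2.4.1]{QZ1}, and it extends to Hecke correspondences \cite{QZ2}.

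Laga and Shnidman \cite[Theorem A]{LS} prove that the Ceresa cycle vanishes under the weaker hypothesis $H^3(J_X)_{\mathrm{prim}}^{\Aut(X)}=0$. Their proof uses the Chow--K\"unneth and Lefschetz decompositions of the motive of $J_X$ and Kimura's finite-dimensionality \cite{Kim}. One then returns to $[\Delta_\xi]$ by S.~Zhang's theorem. We do not reprove their stronger criterion.

Our proof is a computation with products of two divisors on $X^3$. We let $G$ act on the \emph{first factor only}, and read the hypothesis as saying that $H^1(X)$ and $H^1(X)^{\otimes 2}$ have no irreducible constituent in common. This separates the terms of \eqref{eq:basic} into odd and even ones, as a hyperelliptic involution would. The even terms give the single relation \eqref{eq:key}, and both theorems follow from it by substitution. The only inputs are Maschke's theorem, the K\"unneth formula, the standard description of the Picard group by the exponential sequence, and the adjunction formula.

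Three ingredients come from earlier work. Writing the Gross--Schoen relation in the divisors $\delta_{ij}-\xi_i-\xi_j$ is customary in the study of tautological rings; see Tavakol \cite{Tav} for hyperelliptic curves. The classical principle that cohomology controls divisors on $X^2$, behind our Lemma \ref{lem:odd}, also underlies \cite[Lemma 2.1.2]{QZ1}. Finally, extracting $(2g+2)z_\xi$ from a partial diagonal is an idea of \cite[Proposition 2.3.2]{QZ1}; here it becomes a one-line pullback. What we add is the parity argument, which replaces the projector on $X^3\times X^3$ and the auxiliary cycle. No result of the papers cited above is used in the proof.

\section{Proof of the vanishing theorem}

Throughout this section we assume $(H^1(X)^{\otimes 3})^G=0$. Equivalently, $(V^{\otimes 3})^G=0$ for $V=H^1(X,\BQ)$. Replacing $G$ by its image in $\Aut(X)$, we assume that the action is faithful.

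\subsection{Odd and even classes}
By Maschke's theorem, every $\BQ[G]$-module, of any dimension, is a direct sum of simple modules.

\begin{defn}
For a $\BQ[G]$-module $M$, let $M^-$ be the sum of the simple submodules that are isomorphic to a submodule of $V$. Let $M^+$ be the sum of the other simple submodules. Elements of $M^-$ are called odd, and elements of $M^+$ even.
\end{defn}

Thus $M=M^+\oplus M^-$, and every $G$-linear map preserves this decomposition.

\begin{lem}\label{lem:parity}
We have $V^G=0$, so invariant elements of any $\BQ[G]$-module are even. If $G$ acts on a commutative $\BQ$-algebra $R$, then an odd element times an invariant element is odd, and a product of two odd elements is even.
\end{lem}

\begin{proof}
The cup product makes $V$ self-dual. Hence $\Hom_G(V,V\otimes V)\simeq(V^{\otimes 3})^G=0$, which says that $V\otimes V$ is even. As $V$ is nonzero and self-dual, $V\otimes V$ contains the trivial representation. So the trivial representation does not occur in $V$.

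Multiplication by an invariant element of $R$ is $G$-linear, so it preserves $R^-$. The module $R^-\otimes R^-$ embeds in a direct sum of copies of $V\otimes V$, so it is even, and so is its image in $R$ under multiplication.
\end{proof}

\subsection{Divisors on the square}
From now on $G$ acts on $X^2$ and $X^3$ through the first factor. The classes $\xi_i$ are invariant, since $K_X$ is. Put
$$
D_{ij}=\delta_{ij}-\xi_i-\xi_j,
$$
and write $D$ for the class $D_{12}$ on $X^2$. Since $\Ch^2(X)=0$, we have $\xi_i^2=0$, and \eqref{eq:FP} reads
\begin{equation}\label{eq:FPD}
\xi_1D=\xi_2D=-z_\xi.
\end{equation}

\begin{lem}\label{lem:odd}
The class $D\in\Ch^1(X^2)$ is odd.
\end{lem}

\begin{proof}
Since $\Ch^1(X^2)=\Pic(X^2)\otimes\BQ$, the exponential sequence gives an exact sequence of $\BQ[G]$-modules
$$
H^1(X^2,\mathcal{O})\longrightarrow\Ch^1(X^2)\longrightarrow H^2(X^2,\BQ).
$$
Its first term is a quotient of $H^1(X^2,\BC)$. By the K\"unneth formula, the $\BQ[G]$-modules $H^1(X^2,\BC)$ and $H^2(X^2,\BQ)$ are direct sums of copies of $V$ and of the trivial module. So every simple submodule of $\Ch^1(X^2)$ is odd or trivial. The even part of $D$ is therefore its average over $G$, and we must show that this average is zero.

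As $V^G=0$, the quotient map is a Galois cover $q:X\to X/G\simeq\BP^1$. Let $h$ be the class of a point of $\BP^1$. Because $\xi$ is invariant of degree one, $q^*h=q^*q_*\xi=|G|\,\xi$. The diagonal of $\BP^1\times\BP^1$ has class $h_1+h_2$. Its pullback by $q\times q$ is the sum of the graphs of the elements of $G$, each with multiplicity one because $q$ is generically \'etale. Hence
$$
\sum_{\gamma\in G}(\gamma\times 1)^*\delta_{12}=(q\times q)^*(h_1+h_2)=|G|\,(\xi_1+\xi_2),
$$
and $D$ has average zero.
\end{proof}

\subsection{Proof of Theorems \ref{th:van} and \ref{th:FP}}\label{ss:proof}
On $X^3$, the classes $D_{12}$ and $D_{13}$ are odd, being pullbacks of $D$ by equivariant projections. The classes $D_{23}$ and $\xi_i$ are invariant. By \eqref{eq:basic},
$$
0=\delta_{12}(\delta_{13}-\delta_{23})
=\bigl(\underbrace{D_{12}}_{\text{odd}}+\underbrace{\xi_1+\xi_2}_{\text{invariant}}\bigr)
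\bigl(\underbrace{D_{13}}_{\text{odd}}+\underbrace{\xi_1-\xi_2-D_{23}}_{\text{invariant}}\bigr).
$$
Take the even part. By Lemma \ref{lem:parity}, the two cross terms are odd and the other two terms are even. Since $(\xi_1+\xi_2)(\xi_1-\xi_2)=0$, we get
\begin{equation}\label{eq:key}
D_{12}D_{13}=(\xi_1+\xi_2)D_{23}.
\end{equation}

Pull \eqref{eq:key} back by the map $X^2\to X^3$, $(x,y)\mapsto(x,x,y)$. Both $D_{13}$ and $D_{23}$ become $D$, and both $\xi_1$ and $\xi_2$ become $\xi_1$. By adjunction, $\delta_{12}$ becomes the pullback of $-K_X$ from the first factor, namely $(2-2g)\xi_1$. So $D_{12}$ becomes $-2g\,\xi_1$, and we obtain
$$
-2g\,\xi_1D=2\,\xi_1D.
$$
By \eqref{eq:FPD}, this says that $(2g+2)z_\xi=0$, which proves Theorem \ref{th:FP}. It follows from \eqref{eq:FPD} that $\xi_iD_{ij}=0$ on $X^3$ for all $i\neq j$.

Finally, regroup the terms of \eqref{eq:GS} and substitute \eqref{eq:key}:
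\begin{align*}
[\Delta_\xi]&=(\delta_{12}-\xi_2)(\delta_{13}-\xi_3)-\xi_1(\delta_{23}-\xi_2-\xi_3)\\
&=(D_{12}+\xi_1)(D_{13}+\xi_1)-\xi_1D_{23}\\
&=\xi_2D_{23}+\xi_1D_{12}+\xi_1D_{13}=0.
\end{align*}
This proves Theorem \ref{th:van}. \qed

\begin{rmk}
If $X$ is hyperelliptic and $G$ is generated by the hyperelliptic involution $\sigma$, then the odd and even classes are the $(-1)$- and $(+1)$-eigenvectors of $\sigma$. In that case \eqref{eq:key} is the average of the relation \eqref{eq:basic} and its pullback by $\sigma\times1\times1$. In general, the hypothesis provides an element of $\BQ[G]$ that acts by $-1$ on $V$ and by $+1$ on $V\otimes V$, and this element takes the place of $\sigma$.
\end{rmk}

\end{document}
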